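\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\TF}{\operatorname{TF}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{On the $K$-theory of commutative quadratic monomial algebras}
\author{Claude}
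\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of a polynomial ring over a regular
$\Fp$-algebra $k$ by an arbitrary set of monomials of degree two. For
instance, $A$ may be the Stanley--Reisner ring of any flag complex. We
determine the algebraic $K$-groups of $A$ relative to those of $k$, in
all degrees and for all primes $p$. The answer is expressed through the
de~Rham-Witt complex of $k$ and is indexed by cyclic words in partially
commuting letters.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative ring $k$ and a finite graph $\Gamma$ with vertex set
$S$, in which loops are allowed, and put
$$A = k[x_s \mid s \in S]/(x_sx_t \mid \text{$s$ and $t$ are joined by
an edge}).$$
Every quotient of a polynomial ring by monomials of degree two has this
form, and the graphs without loops give the Stanley--Reisner rings of
flag complexes. If $I$ is the ideal generated by the variables, then
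$K_q(A) = K_q(k) \oplus K_q(A,I)$. In positive characteristic, the
second summand has been known only for special graphs. We compute it for
every graph.

The answer requires some combinatorics. A \emph{cyclic trace} is a class
of non-empty words in the alphabet $S$, modulo cyclic permutation and
the interchange of two consecutive letters that are not joined by an
edge. Its \emph{support} is the set of letters that occur in it. It is
\emph{connected} if the support spans a connected subgraph, and
\emph{primitive} if it is not a proper power. We call it \emph{prime} if
it is connected and primitive and if none of its words contains a
subword $ss$ with $s$ a vertex without a loop. We let $\delta(v)$ be the
length of the prime $v$, except that $\delta(v) = 0$ if $v$ is a single
letter without a loop.

Consider the products $w = v_1^{i_1} \cdots v_r^{i_r}$, with all
$i_j \geqslant 1$, of primes whose supports are pairwise disjoint and
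not joined by any edge. The order of the factors is immaterial. We
attach to $w$ the three integers
$$r, \qquad c = \#\{ j \mid \delta(v_j) > 0 \}, \qquad
\ell = i_1\delta(v_1) + \dots + i_r\delta(v_r).$$
For a prime number $p$, let $\mathcal{W}$ be the set of those $w$ for
which
\begin{enumerate}
\item[(a)] $\ell > 0$;
\item[(b)] some exponent $i_j$ is prime to $p$;
\item[(c)] if $p$ is odd, then $i_j$ is odd whenever $\delta(v_j)$ is odd.
\end{enumerate}
Finally, let $h(e,\ell)$ be the number of integers $t \geqslant 0$ such
that $p^t\ell \leqslant e$.

\begin{bigthm}\label{perfect}Let $k$ be a perfect field of
characteristic $p$. For every finite graph $\Gamma$ and every integer
$q$, there is an isomorphism
$$K_q(A,I) \cong \bigoplus_{w \in \mathcal{W}} \;
\bigoplus_{e \equiv \ell \bmod 2}
W_h(k)^{\oplus \binom{r-1}{q+c-1-e}}.$$
Here $h = h(e,\ell)$, unless $p = 2$ and $\delta(v_j)$ is odd for some
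factor $v_j$ of $w$, in which case $h = \min\{1,h(e,\ell)\}$.
\end{bigthm}

Over a regular base, the Witt vectors are replaced by the groups of
$p$-typical de~Rham-Witt forms.

\begin{bigthm}\label{regular}Let $k$ be a regular\, $\Fp$-algebra with
$p$ odd. For every finite graph $\Gamma$ and every integer $q$, there is
an isomorphism
$$K_q(A,I) \cong \bigoplus_{w \in \mathcal{W}} \;
\bigoplus_{e \equiv \ell \bmod 2} \; \bigoplus_{j=0}^{r-1}
\big( W_{h(e,\ell)}\Omega_k^{q+c-1-e-j} \big)^{\oplus \binom{r-1}{j}}.$$
\end{bigthm}

We determine the groups for regular $\F_2$-algebras as well. The
summands for which all $\delta(v_j)$ are even are as in
Thm.~\ref{regular}. The others are sums of kernels and cokernels of the
Verschiebung and of multiplication by $2$ on de~Rham-Witt groups, and
are given by Prop.~\ref{formula} together with Lemmas~\ref{even}
and~\ref{odd}. For all $p$ and $\Gamma$, the group $K_q(A,I)$ is
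annihilated by $p^n$ as soon as $p^n > q$.

The earlier calculations correspond to the following graphs. A single
loop gives the dual numbers, which were treated by Hesselholt and
Madsen~\cite{hm,hm1,hm2}. A single edge gives the coordinate axes in the
plane, where $K_2$ is due to Dennis and Krusemeyer~\cite{dk} and the
higher groups to Hesselholt~\cite{h}. Over perfect fields, complete
graphs were treated by Speirs~\cite{speirs}, and complete graphs with a
loop at every vertex by Lindenstrauss and McCarthy~\cite{lm}. Disjoint
unions of loops are covered, for odd $p$, by Angeltveit, Gerhardt, Hill,
and Lindenstrauss~\cite{aghl}. For $p = 2$ they give the group algebras
of elementary abelian $2$-groups, for which see Moselle~\cite{moselle}.
Land and Tamme~\cite{lt2} have a different approach to the coordinate
axes and related fiber products.

As in~\cite{hm1,h,speirs}, we pass to topological cyclic homology and
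decompose the cyclic bar-construction of a pointed monoid. For the
coordinate axes, the pieces are indexed by cyclic words, and each is
generated by one simplex~\cite{h,speirs}. This fails once there are
distinct variables with a non-zero product. We regard the pieces instead
as compactified spaces of configurations on the circle. Because the
relations are quadratic, the forbidden configurations lift to
hyperplanes, and each piece is obtained from a convex chamber. This
identifies the equivariant homotopy type of the cyclic bar-construction
for every graph (Prop.~\ref{bar}), and it is the main new step. Words in
partially commuting letters go back to Cartier and Foata~\cite{cf}, and
when no letter is repeated, our chambers are the toric chambers studied
by Develin, Macauley, and Reiner~\cite{dmr}. The passage to topological
cyclic homology in Sect.~2 adapts the arguments of~\cite{hm1,h}. See
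also~\cite{aghl,hw} for decompositions along rays of multidegrees.

Regular rings are understood to be commutative and noetherian. We write
$\T = \R/\Z$, $C_m \subset \T$ for the subgroup of order $m$, and
$\R[C_m]$ for its regular representation. A map of $\T$-spectra is a
\emph{$p$-equivalence} if it induces an equivalence on $C_{p^m}$-fixed
points for all $m \geqslant 0$. Witt vectors and de~Rham-Witt forms of
length $0$ are zero. The isomorphisms in the theorems depend on choices.

\section{The cyclic bar-construction}

Let $\Pi$ be the pointed monoid that consists of $0$ and the monomials
that are non-zero in $A$. Its cyclic bar-construction $B$ is the
realization of the pointed cyclic set with $n$-simplices
$\Pi^{\wedge(n+1)}$. We write $T(-)$ for the topological Hochschild
$\T$-spectrum. By~\cite[Thm.~7.1]{hm}, there is a natural equivalence of
cyclotomic spectra
\begin{equation}\label{smash}
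T(k) \wedge B \simeq T(A).
\end{equation}
The cyclotomic structure on the left comes from that of $T(k)$ and from
the homeomorphism $\Delta_p \colon B \to B^{C_p}$ defined by edgewise
subdivision.

A simplex $m_0 \wedge \dots \wedge m_n$ of positive total degree
determines a cyclic trace, obtained by spelling out the monomials one
after the other. A cyclic structure map either preserves this trace or
takes the simplex to the base-point. Hence
$$B = S^0 \vee \bigvee_{\omega} B(\omega),$$
where $\omega$ runs through the cyclic traces. For $\delta \geqslant 0$
and $i \geqslant 1$, we set
$$Y(\delta,i) = \T_+ \wedge_{C_i} S^{\delta\R[C_i]}.$$
This section is devoted to the following result.

\begin{prop}\label{bar}Every cyclic trace has a unique factorization
$\omega = v_1^{i_1} \cdots v_r^{i_r}$ in which the $v_j$ are primitive
and their supports are the connected components of the support of
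$\omega$. Moreover, the following holds.

(i) The map $\Delta_p$ takes $B(\omega)$ homeomorphically onto
$B(\omega^p)^{C_p}$. If $\omega$ is not a $p$th power, then
$B(\omega)^{C_p}$ is a point.

(ii) If some $v_j$ is not prime, then $B(\omega)$ is $\T$-equivariantly
contractible.

(iii) If all $v_j$ are prime, then there is a $\T$-equivariant homotopy
equivalence
$$\Sigma^c B(\omega) \simeq Y(\delta(v_1),i_1) \wedge \dots \wedge
Y(\delta(v_r),i_r).$$
\end{prop}

Let $a = (a_s)$ be a non-zero multidegree. A point $(D_s)$ of the compact
space $\prod_s \Sym^{a_s}(\T)$ is the same as a finite subset of $\T$
labeled by monomials of total multidegree $a$. Let $U(a)$ be the open
subspace where all labels are non-zero in $A$. This means that $D_s$ and
$D_t$ are disjoint if $s \neq t$ are joined by an edge, and that $D_s$
has no repeated point if $s$ has a loop. Reading the labels around the
circle gives a cyclic trace. We let $U(\omega) \subset U(a)$ be the
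subspace where this trace is $\omega$.

\begin{lemma}\label{configurations}The spaces $U(\omega)$ are the
connected components of the spaces $U(a)$, and $B(\omega)$ is
$\T$-homeomorphic to the one-point compactification of $U(\omega)$, on
which $\T$ acts by rotation. Under these homeomorphisms, $\Delta_p$
becomes the pull-back of configurations along the $p$-fold covering of
$\T$.
\end{lemma}

\begin{proof}A small motion of a configuration can only reorder letters
that sit at the same point, and distinct letters at the same point are
not joined by an edge. So the trace is locally constant. Every
configuration can be moved to one whose points are distinct, and two
such configurations with the same cyclic word are joined by a path. An
interchange of two letters is realized by moving one point through the
other. Hence $U(\omega)$ is connected.

For the rest we use the configuration model of McCord~\cite{mccord}. Send
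the point with barycentric coordinates $(t_0,\dots,t_n)$ in the simplex
$(m_0,\dots,m_n)$ to the configuration with the label $m_j$ at
$t_0 + \dots + t_{j-1}$, where labels at the same point are multiplied.
For the free commutative monoid on $S$, this is an equivariant continuous
bijection from the multidegree $a$ part of the cyclic bar-construction
to $\prod_s \Sym^{a_s}(\T)$, and so a homeomorphism by compactness.
Passing to $\Pi$ collapses exactly the complement of $U(a)$. Finally,
$\Delta_p$ repeats the simplex $p$ times and replaces
$t = (t_0,\dots,t_n)$ by $(t/p,\dots,t/p)$, which is the pull-back.
\end{proof}

It follows that powers of cyclic traces are well-defined, and that
pull-back along the $n$-fold covering gives a homeomorphism
\begin{equation}\label{roots}
\coprod_{v^n = \omega} U(v) \xrightarrow{\ \sim\ } U(\omega)^{C_n}.
\end{equation}

\begin{lemma}\label{connected}A connected cyclic trace can be written
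uniquely as $\omega = v^i$ with $v$ primitive. If $v$ is a letter without
a loop, then $B(\omega) \simeq Y(0,i)$. If $v$ is any other prime, then
$\Sigma B(\omega)$ is $\T$-homeomorphic to $Y(\delta(v),i)$. If $v$ is
not prime, then $B(\omega)$ is $\T$-equivariantly contractible.
\end{lemma}

\begin{proof}Let $J$ be the support and $a$ the multidegree of $\omega$.
Let $\mathbb{A}$ be the affine space of families
$f = (f_s \colon \Z \to \R)_{s \in J}$ with $f_s(n + a_s) = f_s(n) + 1$,
and let $M \subset \mathbb{A}$ be the convex subset where all $f_s$ are
non-decreasing. The group $\R$ acts by adding constants, and $\Z^J$ acts
by $(g \cdot f)_s(n) = f_s(n+g_s)$. Lifting a configuration to $\R$ and
listing the points of each $D_s$ in order identifies
$\prod_s \Sym^{a_s}(\T)$ with $M/\Z^J$.

If $J$ is one vertex without a loop, then
$U(\omega) = M/\Z = \T \times_{C_a} \Delta^{a-1}$. This space retracts
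equivariantly onto $\T/C_a$, which proves the lemma in this case. We
exclude it from now on, so that every vertex of $J$ without a loop has a
neighbor in $J$.

The inverse image of $U(a)$ in $M$ is the complement of the locally
finite family of hyperplanes $f_s(m) = f_t(n)$, where $s$ and $t$ are
joined by an edge and $(s,m) \neq (t,n)$. Its components are the
non-empty sets $M \cap O$ with $O \subset \mathbb{A}$ an open chamber of
this arrangement. Therefore $U(\omega) = (M \cap O)/G$ for some chamber
$O$ with stabilizer $G \subset \Z^J$.

We first determine $G$. Suppose that $g \in G$ has $g_s = 0$, and let
$t \in J$ be a neighbor of $s$. For $f \in O$, the sign of
$f_t(Ng_t) - f_s(0)$ is then independent of $N \in \Z$, which forces
$g_t = 0$. Since $J$ is connected, it follows that $g = 0$. So $G$ embeds
in $\Z$. It contains $a$, because $a \cdot f = f+1$. Hence $G$ is
generated by $b = a/i$ for some $i \geqslant 1$. The affine map
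$\rho(f) = b \cdot f - 1/i$ preserves $M$ and $O$ and satisfies
$\rho^i = \id$.

Call a pair $(s,n)$ \emph{loose} if $s$ has no loop and if, for
$f \in M \cap O$, no point $f_t(m)$ with $t$ a neighbor of $s$ lies
between $f_s(n)$ and $f_s(n+1)$. For every other pair, the inequality
$f_s(n) < f_s(n+1)$ holds on all of $O$. Thus $M \cap O = L \cap O$,
where
$$L = \{ f \in \mathbb{A} \mid f_s(n) \leqslant f_s(n+1)
\text{ for all loose pairs $(s,n)$} \}.$$
We claim that there is a $\rho$-fixed point $z \in O$ at which all of
these inequalities are equalities. Start with any $f \in M \cap O$. If
$s$ has no loop, then the points that belong to the neighbors of $s$
divide the sequence $f_s(n)$ into finite groups. Replace each term by the
mean of its group. This changes neither the chamber nor the $f_t$ with
$t \neq s$. We do this for each such $s$ in turn and then average over
the powers of $\rho$. The result is the desired point $z$.

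With $z$ as origin, $\mathbb{A}$ becomes the vector space
$\bigoplus_s \R[\Z/a_s]$. As a representation of the group $C_i$
generated by $\rho$, it is $d\,\R[C_i]$ with $d = \sum_s b_s$. We write
it as $\R \oplus V_0$, where $\R$ is the line of constants. Then
$O = \R \times O_0$ and $L = \R \times L_0$, where $O_0$ is an invariant
open convex neighborhood of $0$ and $L_0$ is an invariant closed convex
cone. If $\mu$ is the Minkowski functional of $O_0$, then
$u \mapsto u/(1-\mu(u))$ is an equivariant homeomorphism of
$L_0 \cap O_0$ onto $L_0$. Since $b$ acts by
$(t,u) \mapsto (t + 1/i,\rho u)$, we obtain
$$U(\omega) \cong \T \times_{C_i} L_0, \qquad
B(\omega) \cong \T_+ \wedge_{C_i} L_0^+,$$
where $L_0^+$ is the one-point compactification.

In particular, $U(\omega)^{C_n}$ is non-empty if and only if $n$ divides
$i$, and it is then connected. By~(\ref{roots}), the trace $\omega$ has
an $n$th root exactly when $n$ divides $i$, and this root is unique. This
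gives the unique expression $\omega = v^i$, and $v$ has length $d$. The
configuration $z$ is fixed by $C_i$, so it is pulled back from $U(v)$. If
there is a loose pair, then some $D_s$ in $z$ has a repeated point, and
so $v$ is not prime. Conversely, if $v$ is not prime, then $U(v)$, and
hence $U(\omega)$, contains a configuration in which some $D_s$ has a
repeated point, and this gives a loose pair.

If $v$ is prime, then $L_0 = V_0$, and
$\Sigma B(\omega) \cong Y(d,i)$ as stated. If not, let $\varphi$ be the
sum of the finitely many linear forms $u_s(n+1) - u_s(n)$ given by the
loose pairs. It is invariant and non-negative on $L_0$. It is not
identically zero there, since $U(\omega)$ contains configurations of
distinct points. By averaging we find an invariant $u_0 \in L_0$ with
$\varphi(u_0) > 0$. The map $L_0 \times [0,\infty) \to L_0$ that sends
$(u,t)$ to $u + tu_0$ is proper, as one sees by applying $\varphi$. It
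therefore extends to a $C_i$-equivariant null-homotopy of $L_0^+$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{bar}]If $J_1,\dots,J_r$ are the
components of the support of $a$, then
$U(a) = U(a|_{J_1}) \times \dots \times U(a|_{J_r})$. By
Lemma~\ref{configurations}, concatenation is therefore a bijection from
the $r$-tuples $(\omega_1,\dots,\omega_r)$ of cyclic traces with supports
$J_1,\dots,J_r$ to the cyclic traces $\omega$ whose support is their
union, and
$$B(\omega) \cong B(\omega_1) \wedge \dots \wedge B(\omega_r).$$
Lemma~\ref{connected} now gives the factorization and the
statements~(ii) and~(iii). The factorization shows that
$\omega \mapsto \omega^p$ is injective, so~(i) follows
from~(\ref{roots}).
\end{proof}

\section{Topological cyclic homology}

From now on, $k$ is a regular $\Fp$-algebra. We use three facts
from~\cite{hm}. First, $\pi_0T(k)^{C_{p^n}} = W_{n+1}(k)$, and the
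transfer corresponds to the Verschiebung $V$. Second,
$\pi_1T(\Fp)^{C_{p^n}} = 0$. Third, for $n \geqslant 1$ and a pointed
$C_{p^n}$-CW-complex $X$, there is a cofibration sequence
\begin{equation}\label{fundamental}
(T(k) \wedge X)_{hC_{p^n}} \to (T(k) \wedge X)^{C_{p^n}}
\xrightarrow{R} (T(k) \wedge X^{C_p})^{C_{p^{n-1}}}.
\end{equation}
For $\ell \geqslant 1$, we consider the spectra
$$P^n(\ell) = (T(k) \wedge S^{\ell\R[C_{p^n}]})^{C_{p^n}}$$
and put $P^{-1}(\ell) = 0$. By~(\ref{fundamental}), the map
$R \colon P^n(\ell) \to P^{n-1}(\ell)$ is an isomorphism on homotopy
groups in degrees less than $p^n\ell$. We write $P_e(\ell)$ and
$P_e(\ell;\Z/2)$ for the stable values of $\pi_eP^n(\ell)$ and
$\pi_e(P^n(\ell) \wedge S/2)$, where $S/2$ is the Moore spectrum. Note
that $p^n$ annihilates $P_e(\ell)$ if $p^n\ell > e$.

We call $w \in \mathcal{W}$ \emph{twisted} if $p = 2$ and either two of
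the $\delta(v_j)$ are odd or there is a $j$ with $\delta(v_j)$ odd and
$i_j$ even. A twisted $w$ has $r \geqslant 2$.

\begin{prop}\label{formula}The group $K_q(A,I)$ is isomorphic to the
direct sum, over $w \in \mathcal{W}$, of the groups
$$G_q(w) = \begin{cases}
\bigoplus_j P_{q+c-1-j}(\ell)^{\oplus\binom{r-1}{j}} &
\text{if $w$ is not twisted,} \\[4pt]
\bigoplus_j P_{q+c-1-j}(\ell;\Z/2)^{\oplus\binom{r-2}{j}} &
\text{if $w$ is twisted.}
\end{cases}$$
For $p = 2$, one has
$P_e(\ell;\Z/2) \cong P_e(\ell)/2 \oplus P_{e-1}(\ell)[2]$.
\end{prop}

Let $T'$ be the wedge of the spectra $T(k) \wedge B(\omega)$ for which
the support of $\omega$ spans at least one edge, possibly a loop.
By~(\ref{smash}), it is a cyclotomic summand of $T(A)$. For
$\Fp$-algebras, integral and $p$-typical topological cyclic homology
agree and are $p$-complete, and we write $\TC$ for both.

\begin{lemma}\label{trace}The cyclotomic trace induces an isomorphism
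$K_q(A,I) \cong \TC_q(T')$.
\end{lemma}

\begin{proof}Let $K^{\mathrm{inv}}$ be the fiber of the cyclotomic
trace. It is invariant under nilpotent extensions~\cite[Thm.~7.0.0.2]{dgm}
and takes Milnor squares to cartesian squares~\cite[Sect.~3]{lt}. Let
$\theta_s$ be the $k$-algebra endomorphism of $A$ that kills $x_s$ and
fixes the other variables. The $\theta_s$ are commuting idempotents. So
the long exact sequence that relates $K_*^{\mathrm{inv}}(A)$, $K_*(A)$,
and $\TC_*(A)$ is the direct sum, over $J \subset S$, of the images of
the projections
$$\prod_{s \in J}(1-\theta_s) \prod_{s \notin J}\theta_s.$$

Suppose that $J$ spans no edge. Then the $J$-part of $K_*(A)$ comes from
the polynomial ring $k[x_s \mid s \in J]$. As $k$ is regular, this part
is $K_*(k)$ for $J$ empty, and is zero otherwise.

If some $s \in J$ has a loop, then the kernel of $\theta_s$ is nilpotent,
so $\theta_s$ is the identity on $K_*^{\mathrm{inv}}(A)$. If two distinct
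vertices $s,t \in J$ are joined by an edge, then $(x_s) \cap (x_t) = 0$.
So $A$ is the fiber product of $A/(x_s)$ and $A/(x_t)$ over
$A/(x_s,x_t)$ along split surjections, and no non-zero element of
$K_*^{\mathrm{inv}}(A)$ is killed by both $\theta_s$ and $\theta_t$. In
either case, the $J$-part of $K_*^{\mathrm{inv}}(A)$ vanishes, and the
$J$-parts of $K_*(A)$ and $\TC_*(A)$ agree. The latter is the topological
cyclic homology of the wedge of the $T(k) \wedge B(\omega)$ with support
$J$.
\end{proof}

\begin{lemma}\label{monodromy}Let $C = C_{p^n}$ be a subgroup of $C_m$,
and let $\gamma$ be the self-map of the $C$-spectrum
$T(k) \wedge S^{\delta\R[C_m]}$ given by the action of a generator of
$C_m$ on the second factor. If $\delta$ is even or $m$ is odd, then
$\gamma \simeq \id$. If $\delta$ is odd, $m$ is even, and $p = 2$, then
$\gamma \simeq -\id$.
\end{lemma}

\begin{proof}In the first case, $\delta\R[C_m]$ is the sum of a trivial
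and a complex representation, and on these the generator is joined to the
identity through equivariant isometries. In the second case, there is in
addition one sign representation $\varepsilon$, on which the generator
acts by reflection. The stable class of this reflection is an element of
the Burnside ring of $C$, and it is determined by its degrees on fixed
sets. It equals $-1$ if $C$ acts trivially on $\varepsilon$. Otherwise it
equals $1 - [C/C']$, where $C'$ has index two. This element acts through
its image in $\pi_0T(k)^C = W_{n+1}(k)$, where $[C/C']$ becomes
$V(1) = 2$.
\end{proof}

For a cyclic trace $w$ that is not a $p$th power, put
$$T_w = \bigvee_{n \geqslant 0} T(k) \wedge B(w^{p^n}).$$
By Prop.~\ref{bar}, the cyclotomic spectrum $T'$ is equivalent to the
wedge of the $T_w$, where $w$ is a product of powers of primes that
satisfies the conditions~(a) and~(b) of the introduction.

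\begin{lemma}\label{induced}Let $w$ satisfy (a) and (b). If $w$ does not
satisfy (c), then $T_w$ is $p$-equivalent to zero. If
$w \in \mathcal{W}$, $n \geqslant 1$, and $C = C_{p^n}$, then
$T(k) \wedge B(w^{p^n})$ is $p$-equivalent to $\T_+ \wedge_C E$, where
$$E = \Sigma^{-c}\,T(k) \wedge S^{\ell\R[C]} \wedge Z.$$
Here $Z = (S^0 \vee S^1)^{\wedge(r-1)}$ if $w$ is not twisted, and
$Z = S/2 \wedge (S^0 \vee S^1)^{\wedge(r-2)}$ if $w$ is twisted.
\end{lemma}

\begin{proof}Put $\delta_j = \delta(v_j)$, $m_j = p^ni_j$,
$V_j = \delta_j\R[C_{m_j}]$, and $Y_j = Y(\delta_j,m_j)$. By
Prop.~\ref{bar}, the space $\Sigma^cB(w^{p^n})$ is equivalent to
$Y_1 \wedge \dots \wedge Y_r$.

Let $H \subset \T$ be a finite $p$-group. The geometric $H$-fixed points
of $T(k) \wedge X$ are $T(k) \wedge X^H$, and $T(k)$ is a module over the
Eilenberg--Mac\,Lane spectrum of $\Fp$. So a map of $\T$-spaces that is
an $\Fp$-homology isomorphism on the fixed sets of all such $H$ becomes a
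$p$-equivalence after smashing with $T(k)$. The fixed set $Y_j^H$ is a
point unless $H \subset C_{m_j}$. In that case it is the Thom space of
the bundle with fiber $\delta_j\R[C_{m_j}/H]$ over the circle
$\T/C_{m_j}$. This bundle is non-orientable exactly when $\delta_j$ is
odd and $C_{m_j}/H$ has even order. If $p$ and $\delta_j$ are odd and
$i_j$ is even, it follows that all $Y_j^H$ are $\Fp$-acyclic, for every
$n \geqslant 0$. This proves the first statement.

Now let $w \in \mathcal{W}$. We number the factors such that $i_1$ is
prime to $p$ and, if possible, $\delta_1$ is odd. On the non-trivial
fixed sets, the projection $\T_+ \wedge_C S^{V_1} \to Y_1$ is the map of
Thom spaces induced by a covering of circles of degree $i_1$. The bundles
are $\Fp$-orientable, by~(c) if $p$ is odd. So this map is an
$\Fp$-homology isomorphism. Hence $T(k) \wedge B(w^{p^n})$ is
$p$-equivalent to $\T_+ \wedge_C E$ with
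$$E = \Sigma^{-c}\,T(k) \wedge S^{V_1} \wedge Y_2 \wedge \dots \wedge
Y_r.$$

It remains to identify this $C$-spectrum. Since $C \subset C_{m_j}$, the
$C$-space $Y_j$ is the reduced mapping torus of a generator of $C_{m_j}$
acting on $S^{V_j}$. Thus $T(k) \wedge Y_j$ is the cofiber of
$\id - \gamma$ on $T(k) \wedge S^{V_j}$. By Lemma~\ref{monodromy}, this
cofiber is $T(k) \wedge S^{V_j} \wedge S/2$ if $p = 2$ and $\delta_j$ is
odd, and it is $T(k) \wedge S^{V_j} \wedge (S^0 \vee S^1)$ otherwise. By
our choice of numbering, the first case occurs for some $j \geqslant 2$
if and only if $w$ is twisted.

Multiplication by $2$ on $S/2$ factors through the Hopf map $\eta$, whose
image in $\pi_1T(\F_2)^C$ is zero. So for $p = 2$, multiplication by $2$
is null on the $C$-spectrum $T(k) \wedge S/2$, and all factors $S/2$ but
one may be replaced by $S^0 \vee S^1$. Finally, the restriction of
$V_1 \oplus \dots \oplus V_r$ to $C$ is $\ell\R[C]$.
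\end{proof}

\begin{lemma}\label{ray}If $w \in \mathcal{W}$, then
$\TC_q(T_w) \cong G_q(w)$.
\end{lemma}

\begin{proof}Write $X_n = T(k) \wedge B(w^{p^n})$ and
$\TF(n) = \holim_m X_n^{C_{p^m}}$, where the limit is taken along the
inclusions of fixed points. The underlying spectrum of $X_n$ is
$(p^n\ell - c)$-connective. By~(\ref{fundamental}), the connectivity of
$X_n^{C_{p^m}}$ tends to infinity with $n$ for each fixed $m$. So
$T_w^{C_{p^m}}$ is the product of these spectra, and $\TC(T_w)$ is the
fiber of $R - \id$ on $\prod_n \TF(n)$. The map $R$ takes $\TF(n)$ to
$\TF(n-1)$ and vanishes on $\TF(0)$, by Prop.~\ref{bar}(i). Therefore
$$\TC(T_w) \simeq \holim_R \TF(n).$$
Again by~(\ref{fundamental}), the fiber of $\TF(n) \to \TF(n-1)$ is
$(p^n\ell - c - 1)$-connective. It follows that
$\TC_q(T_w) \cong \pi_q\TF(n)$ for large $n$.

Fix such an $n$, and let $C$ and $E$ be as in Lemma~\ref{induced}. The
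Wirthm\"uller isomorphism~\cite[Sect.~II.6]{lms} identifies
$\T_+ \wedge_C E$ with the coinduced spectrum $F_C(\T_+,\Sigma E)$. For
$m \geqslant n$, the group $C$ acts trivially on $\T/C_{p^m}$, so
$$X_n^{C_{p^m}} \simeq F((\T/C_{p^m})_+,\Sigma E^C).$$
The inclusions of fixed points are induced by the projections between
these circles. The telescope of the projections is $\Fp$-acyclic, and
$E^C$ is $p$-complete, since its homotopy groups are annihilated by a
power of $p$. We conclude that
$$\TF(n) \simeq \Sigma E^C \simeq \Sigma^{1-c}P^n(\ell) \wedge Z,$$
and the $q$th homotopy group of this spectrum is $G_q(w)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{formula}]We saw in the proof of
Lemma~\ref{induced} that, for $p = 2$, the group $P_e(\ell;\Z/2)$ is
annihilated by $2$. So its universal coefficient sequence splits, which
is the last statement.

The functor $\TC/p$ commutes with sums of connective cyclotomic
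spectra~\cite[Sect.~2]{cmm}. The definition of $\TC$ used there agrees
with ours by~\cite[Thm.~II.4.10]{ns}. Hence $\TC(T')$ is the
$p$-completion of $\bigoplus_{w \in \mathcal{W}} \TC(T_w)$. Since
$1 \leqslant c \leqslant \ell$, the group $G_q(w)$ is zero for
$q \leqslant 0$. For $q \geqslant 1$, we have $q+c-1 \leqslant q\ell$, so
$G_q(w)$ is annihilated by $p^n$ if $p^n > q$. This bound does not depend
on $w$. The sum is therefore already $p$-complete, and the proposition
follows from Lemmas~\ref{trace} and~\ref{ray}.
\end{proof}

\section{De Rham-Witt forms}

It remains to evaluate the groups $P_q(\ell)$. For a finite dimensional
complex $\T$-representation $\lambda$, one writes
$$\TR_{q-\lambda}^{n+1}(k) = \pi_q(T(k) \wedge S^{\lambda})^{C_{p^n}}.$$
These groups form a graded module over $\TR_*^{n+1}(k)$, and hence over
$W_{n+1}\Omega_k^*$, by a canonical map that commutes with $V$. We need
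the following theorem of Hesselholt and Madsen~\cite[Thm.~2.2.2]{hm2}.

\begin{theorem}\label{hm}For $m \geqslant 0$, let $h_m$ be the number of
$0 \leqslant j \leqslant n$ such that
$\dim_{\C}\lambda^{C_{p^j}} \leqslant m$. The group
$\TR_{2m-\lambda}^{n+1}(\Fp)$ is cyclic of order $p^{h_m}$. If $\beta_m$
is a generator, then multiplication by the classes $\beta_m$ induces, for
every regular\, $\Fp$-algebra $k$, an isomorphism
$$\bigoplus_{m \geqslant 0} W_{h_m}\Omega_k^{q-2m} \xrightarrow{\ \sim\ }
\TR_{q-\lambda}^{n+1}(k).$$
\end{theorem}

Every complex representation of $C_{p^n}$ extends to $\T$, so the theorem
applies to such representations too.

\begin{lemma}\label{even}If $p$ is odd or $\ell$ is even, then
$$P_q(\ell) \cong \bigoplus_{e \equiv \ell \bmod 2}
W_{h(e,\ell)}\Omega_k^{q-e}.$$
\end{lemma}

\begin{proof}Let $\kappa \in \{0,1\}$ be the parity of $\ell$. Then
$\ell\R[C_{p^n}] = \R^{\kappa} \oplus \lambda$ with $\lambda$ complex,
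and $\lambda^{C_{p^j}}$ has complex dimension
$(p^{n-j}\ell - \kappa)/2$. With $e = 2m+\kappa$, the integer $h_m$ is
the number of $0 \leqslant t \leqslant n$ such that
$p^t\ell \leqslant e$. For $e \leqslant q$ and $n$ large, this is
$h(e,\ell)$.
\end{proof}

\begin{lemma}\label{odd}Let $p = 2$, let $\ell$ be odd, and write
$V_h^j$ for $V \colon W_{h-1}\Omega_k^j \to W_h\Omega_k^j$. Then
$$P_q(\ell) \cong \bigoplus_{e \geqslant \ell,\ e\ \mathrm{odd}}
\Big( \coker V_{h(e+1,\ell)}^{q-e} \oplus
\ker V_{h(e+1,\ell)}^{q-e-1} \Big).$$
\end{lemma}

\begin{proof}Let $C = C_{2^n}$ with $n \geqslant 1$. A generator of $C$,
acting on both factors of $T(k) \wedge S^{\ell\R[C]}$, induces the
identity on the $C$-fixed points. On the first factor it is equivariantly
homotopic to the identity, because the action extends to $\T$. On the
second factor it induces $-\id$, by Lemma~\ref{monodromy}. So the
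homotopy groups of $P^n(\ell)$ are annihilated by $2$.

We have $\ell\R[C] = \R \oplus \varepsilon \oplus \lambda$, where
$\varepsilon$ is the sign representation, with kernel $C'$, and $\lambda$
is complex. The cofibration sequence
$(C/C')_+ \to S^0 \to S^{\varepsilon}$ gives a long exact sequence
$$\cdots \to \TR_{q-1-\lambda}^{n}(k) \xrightarrow{V}
\TR_{q-1-\lambda}^{n+1}(k) \to \pi_qP^n(\ell) \to
\TR_{q-2-\lambda}^{n}(k) \xrightarrow{V} \cdots.$$
The complex dimension of $\lambda^{C_{2^j}}$ is $2^{n-j-1}\ell - 1$ for
$j < n$, and is $(\ell-1)/2$ for $j = n$. Put $e = 2m+1$ and let $n$ be
large. The lengths in Thm.~\ref{hm} for the source and the target of $V$
are then both zero if $e < \ell$. If $e \geqslant \ell$, they are $h-1$
and $h$, where $h = h(e+1,\ell)$.

For $k = \F_2$, the map $V$ in degree $2m$ is thus a homomorphism
$\Z/2^{h-1} \to \Z/2^h$ whose cokernel is annihilated by $2$. So it is
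injective, with image generated by $2\beta_m$. Let $F$ be the inclusion
of fixed points. Since $VF(\beta_m) = 2\beta_m$, the class $F(\beta_m)$
generates the source. For general $k$, the projection formula
$V(x \cdot F(\beta_m)) = V(x) \cdot \beta_m$ now identifies $V$, by way
of Thm.~\ref{hm}, with the sum of the maps $V_h^j$. The resulting short
exact sequence for $P_q(\ell)$ splits, because this group is an
$\F_2$-vector space.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{perfect} and~\ref{regular}]If $p$ is
odd, then no $w$ is twisted, and Thm.~\ref{regular} follows from
Prop.~\ref{formula} and Lemma~\ref{even}. If $p = 2$ and all
$\delta(v_j)$ are even, then $w$ is not twisted and $\ell$ is even, so
the same results give the same formula for $G_q(w)$. A perfect field has
no de~Rham-Witt forms of positive degree. This proves Thm.~\ref{perfect},
except for the summands where $p = 2$ and some $\delta(v_j)$ is odd.

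For these, let $k$ be perfect of characteristic $2$. We must show that
$G_*(w)$ is a sum of copies of $k$ whose multiplicities have the
generating series
$$t^{\ell+1-c}\,\frac{(1+t)^{r-1}}{1-t^2}.$$
If $\ell$ is odd, then by Lemma~\ref{odd} the group $P_e(\ell)$ is
isomorphic to $k$ for odd $e \geqslant \ell$, and is zero otherwise. This
settles the case where $w$ is not twisted, since $\ell$ is then odd. If
$w$ is twisted, then Lemmas~\ref{even} and~\ref{odd} show that, for
either parity of $\ell$, the group $P_e(\ell;\Z/2)$ is isomorphic to $k$
for all $e \geqslant \ell$, and is zero otherwise. The generating series
is then $t^{\ell+1-c}(1+t)^{r-2}/(1-t)$, which is the same rational
function.
\end{proof}

\begin{remark}We give two examples over a perfect field. The path on
three vertices gives $A = k[x,y,z]/(xy,yz)$. The primes of length at
least two are the primitive cyclic words in the three blocks $yx$, $yz$,
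and $yxz$, and every $w \in \mathcal{W}$ has $r = c = 1$. Hence
$K_2(A,I) \cong k^2$ and $K_3(A,I) \cong k$, while $K_4(A,I)$ is
isomorphic to $k^5$ for $p$ odd and to $W_2(k)^2 \oplus k$ for $p = 2$.
Two disjoint loops give, for $p = 2$, the group algebra of the Klein
four-group, and $K_q(A,I)$ is isomorphic to $k^3$, $k^3$, and $k^9$ for
$q = 1$, $2$, and $3$.
\end{remark}

\begin{remark}We do not treat monomial ideals with minimal generators of
higher degree. For these, the cyclic bar-construction is still a wedge of
compactified configuration spaces. But a monomial of degree $d$ forbids a
locus of codimension $d-1$, so the components no longer lift to convex
sets in general, and the proof of Lemma~\ref{connected} does not apply.
\end{remark}

\end{document}
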